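\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\sO}{\mathscr O}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\bC}{\mathbf C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title[Stable maps with fields and the quintic]{Stable maps with fields and the quintic:\\ a proof by one blow-up}
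\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang and Li equating, up to sign, the invariants of stable maps to
$\PP^4$ with $p$-fields and the Gromov-Witten invariants of the quintic. It works in every genus and at the
level of cycle classes. Using Segre classes, we show that a cosection localized virtual cycle depends on the
obstruction theory only through its $K$-class, and on the cosection only through its zero scheme.
We are then free to choose a chart in which one blow-up along a smooth center computes the cycle from its definition.
\end{abstract}

\maketitle

\section{Introduction}

The genus zero Gromov-Witten invariants of a quintic threefold are Euler numbers of vector bundles on the
moduli of stable maps to $\PP^4$ \cite{Ko}. In positive genus these bundles do not exist. Following the
physical model of Guffin and Sharpe \cite{GS}, Chang and Li \cite{CL} found a replacement: they added a
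$p$-field to each stable map, and proved that the resulting invariants are those of the quintic up to a sign.
The purpose of this paper is to derive their theorem from the first chapters of intersection theory.

We begin with the statement. Let $w(x_1,\ldots,x_5)$ be a quintic form whose zero locus $Q\subset\PP^4$ is smooth,
for instance $w=\sum x_i^5$. A stable map to $\PP^4$ is a triple $(C,L,u)$, with $L$ a line bundle on $C$ and
$u\in H^0(L^{\oplus5})$. Set
$$\bcM_g(\PP^4,d)^p=\{(C,L,u,p)\mid (C,L,u)\in\bcM_g(\PP^4,d),\ p\in H^0(L^{-5}\otimes\omega_C)\}.$$
Relative to the stack of pairs $(C,L)$, this stack has a perfect obstruction theory with obstruction spaces
$H^1(L^{\oplus5})\oplus H^1(L^{-5}\otimes\omega_C)$. The derivative of $p\,w(u)$ is a cosection
\begin{equation}\label{cosection}
\sigma(\dot u,\dot p)=p\sum_{i=1}^5\partial_iw(u)\,\dot u_i+w(u)\,\dot p\ \in H^1(\omega_C)=\mathbb C,
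\end{equation}
which vanishes exactly along $\bcM_g(Q,d)$. The construction of Kiem and Li \cite{KL} produces a class
$[\bcM_g(\PP^4,d)^p]^\vir_\sigma\in A_0\bcM_g(Q,d)$. Its degree is denoted by $N_g(d)^p_{\PP^4}$, and the degree of
$[\bcM_g(Q,d)]^\vir$ by $N_g(d)_Q$.

\begin{theo}\label{main}
For all $g\ge0$ and $d>0$,
$$[\bcM_g(\PP^4,d)^p]^\vir_\sigma=(-1)^{5d+1-g}\,[\bcM_g(Q,d)]^\vir\in A_0\bcM_g(Q,d).$$
In particular $N_g(d)^p_{\PP^4}=(-1)^{5d+1-g}N_g(d)_Q$.
\end{theo}

The numerical identity is the main theorem of \cite{CL}. The identity of classes is also known, in greater
generality than we treat here, and the existing proofs are of two kinds.

Those of the first kind degenerate $\PP^4$ to the normal bundle of $Q$, and compare obstruction theories and cosections
across the resulting family of moduli spaces. This is the method of \cite{CL}; H.-L. Chang and M.-L. Li \cite{ChL}
refined it to cycles. Chen-Janda-Webb \cite{CJW} and Picciotto \cite{Pi} extended it to general targets, evaluating
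the central fiber by torus localization.

Those of the second kind place both cycles in a larger theory. Kim and Oh \cite{KO} use the localized Chern characters of
two-periodic complexes of \cite{PV}. Oh and Thomas \cite{OT2}, whose proof is the shortest we know, identify both
sides with the virtual cycle of a $(-2)$-shifted cotangent bundle. They rely on derived structures and on the
square root Euler classes of \cite{OT1}, whose independence of a maximal isotropic subbundle is the source of the equality.
Kiem and Park \cite{KP} use virtual Lagrangian cycles and shifted Lagrange multipliers.

Our proof needs neither a family of moduli spaces nor a larger theory, and it never checks that two obstruction theories
are compatible. It has three steps.
\begin{enumerate}
\item A localized virtual cycle can be computed from any vector bundle containing the normal cone, and any
cosection killing that cone, provided the bundle has the right $K$-class and the cosection has the right zero scheme
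(Proposition \ref{indep}).
\item If the chart is the total space of a vector bundle $N$ and the cosection is given by the tautological section of $N$,
then blowing up the zero section turns the localized cycle into $(-1)^{\rank N}$ times an ordinary one
(Proposition \ref{blowup}).
\item Adding one redundant variable to the usual equations of $\bcM_g(\PP^4,d)^p$ gives such a chart
(Section \ref{moduli}).
\end{enumerate}

Each step has a precedent. The first extends to cosections an argument of Siebert \cite{Si}. The second generalizes
the example closing \cite[\S2]{KL}, in which the obstruction cone is the zero section and the cosection has a simple zero.
It is also close to the splitting principle of \cite[\S2]{KO}; in the notation of Section \ref{taut}, that
principle assumes $\gamma(\tau)=0$, which fails in our chart. In the third step, charts built from symmetric powers
of acyclic bundles are familiar from \cite{PV,CFGKS,KO}, and the data $(a,s,h,r,K)$ are those of the local model in
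\cite[\S\S2--3]{OT2}. Our redundant equation $s-y=0$ is a finite dimensional relative of the equation $w-ty=0$
in \cite{CL}. What we add is the form of the first two steps, and the observation that this variable makes them suffice.

\vskip5pt\noindent
{\bf Conventions}. We work over $\mathbb C$. Deligne-Mumford (DM) stacks are of finite type, and Chow groups have rational
coefficients. We use \cite{Fu} for such stacks, as \cite{Vi,Kr} allow. Zero loci, intersections and preimages
are scheme-theoretic. A vector bundle, its total space and its pullbacks share one symbol, and $\PP(N)$ is the bundle of lines
in $N$. We write $\bC_{Z/X}$ for a normal cone, and $\{\alpha\}_k$ for the $k$-dimensional part of a class $\alpha$.
Obstruction theories are written $\TT\to\EE$, with $\EE$ in degrees $[0,1]$.
Every universal curve has projection $\pi$ and dualizing sheaf $\omega$, and $L^k$ means $L^{\otimes k}$.

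\section{Localized virtual cycles and Segre classes}

This section recalls the definition of Kiem and Li, and determines what it depends on.

\subsection{The localized Gysin map}
We use three standard formulas. Let $E$ be a vector bundle on a DM stack $Z$, and $B\subset E$ a subcone of pure dimension
$k+\rank E$, with Segre class $s(B)$. Then \cite[Example 4.1.8]{Fu}
\begin{equation}\label{segre}
0^!_E[B]=\{c(E)\cap s(B)\}_k.
\end{equation}
If $B$ lies in a subbundle $G\subset E$, the excess formula \cite[Theorem 6.3]{Fu} reads
\begin{equation}\label{excess}
0^!_E[B]=c_{\mathrm{top}}(E/G)\cap0^!_G[B].
\end{equation}
Finally, let $0\to T\to B_1\to B_2\to0$ be an exact sequence of cones on $Z$; thus $T$ is a vector bundle, and
locally on $Z$ the map $B_1\to B_2$ is the projection $B_2\times_ZT\to B_2$. Then \cite[Example 4.1.6]{Fu}
\begin{equation}\label{exact}
s(B_2)=c(T)\cap s(B_1).
\end{equation}

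Now let $\sigma:E\to\sO_Z$ be a cosection. Its \emph{zero locus} is the closed substack $Y$ with ideal $\sigma(E)$.
We say that $\sigma$ \emph{kills} a subcone of $E$ if, as a function on $E$, it vanishes on the support of that cone.
Let $\rho:\hat Z\to Z$ be the blow-up along $Y$, with exceptional divisor $D$. On $\hat Z$ the cosection gives a surjection
$E\to\sO(-D)$; call its kernel $G$.

Let $B\subset E$ be an integral subcone killed by $\sigma$. If $B$ does not lie over $Y$, its proper transform $\hat B$, the closure of
$B|_{Z-Y}$ in $B\times_Z\hat Z$, is contained in $G$. The localized Gysin map, with values in $A_*Y$, is the linear extension of
\begin{equation}\label{KL}
0^!_{E,\sigma}[B]=
\begin{cases}
0^!_{E|_Y}[B]&\text{if $B$ lies over $Y$,}\\
-\rho_*\bigl(D\cdot0^!_G[\hat B]\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
This is the Basic Construction of \cite[\S2]{KL}. There $\hat Z$ is replaced by a variety that is proper and generically
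finite over the image of $\hat B$, which gives the same class by the projection formula. For $\sigma=0$ we recover $0^!_E$.

\subsection{Changing the obstruction theory}
Let $\fS$ be a smooth Artin stack and $X$ a DM stack smooth over $\fS$, both of pure dimension. Let $Z\subset X$ be a closed substack with ideal $J$, and put
$$\bC=\bC_{Z/X},\qquad T=T_{X/\fS}|_Z.$$
We assume that $Z$ has the resolution property: each coherent sheaf is a quotient of a vector bundle. Perfect complexes on $Z$
then have classes in the Grothendieck group $K^0(Z)$ of vector bundles.

Let $\TT_{Z/\fS}\to\EE$ be a perfect obstruction theory. By the resolution property, we can write $\EE=[E^0\to E^1]$ with $E^i$
vector bundles, so that the dual of the obstruction theory is a chain map to $[J/J^2\to T^\vee]$. The intrinsic normal cone is
$[\bC/T]\subset[E^1/E^0]$. Its preimage $\bC'\subset E^1$, the obstruction cone, sits in an exact sequence of cones (\cite{BF}; see also \cite{GP})
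\begin{equation}\label{obcone}
0\lra T\lra\bC\times_ZE^0\lra\bC'\lra0.
\end{equation}
Let $\sigma:H^1(\EE)\to\sO_Z$ be a cosection which, viewed on $E^1$, kills $\bC'$. The localized virtual cycle is
$$[Z]^\vir_\sigma=0^!_{E^1,\sigma}[\bC'].$$
For $\sigma=0$ it is the virtual cycle of \cite{BF}.

\begin{prop}\label{indep}
Suppose $\bC$ is a subcone of a vector bundle $V$ on $Z$, and is killed by a cosection $\sigma':V\to\sO_Z$. Suppose that
$[V]=[T]-[\EE]$ in $K^0(Z)$, and that $\sigma$ and $\sigma'$ have the same zero locus $Y$. Then
$$[Z]^\vir_\sigma=0^!_{V,\sigma'}[\bC]\in A_*Y.$$
\end{prop}

\begin{proof}
For an integral cone $B$ over $Z$, define $s_Y(B)\in A_*Y$ by
$$s_Y(B)=
\begin{cases}
s(B)&\text{if $B$ lies over $Y$,}\\
-\rho_*\bigl(D\cdot\bigl(c(\sO(-D))^{-1}\cap s(\hat B)\bigr)\bigr)&\text{otherwise.}
\end{cases}$$
For a pure dimensional cone, sum over its components with their multiplicities. This class depends only on the cone and on $Y$.
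Apply \eqref{segre} to each line of \eqref{KL}, using $c(G)=c(E)\,c(\sO(-D))^{-1}$ and the projection formula. With
$k=\dim X-\rank V=\dim\bC'-\rank E^1$, we get
$$[Z]^\vir_\sigma=\{c(E^1)\cap s_Y(\bC')\}_k,\qquad 0^!_{V,\sigma'}[\bC]=\{c(V)\cap s_Y(\bC)\}_k.$$

In an exact sequence of cones the map $B_1\to B_2$ is locally a product with a vector bundle. It therefore matches the components,
their multiplicities and their proper transforms, and each matched pair again forms an exact sequence with the same kernel.
So \eqref{exact} holds with $s_Y$ in place of $s$. Applied to \eqref{obcone} and to the projection $\bC\times_ZE^0\to\bC$, it gives
$$s_Y(\bC')=c(T)\,c(E^0)^{-1}\cap s_Y(\bC).$$
Since $c(E^1)\,c(T)\,c(E^0)^{-1}=c(V)$, the two classes agree.
\end{proof}

\section{Tautological cosections}\label{taut}

Here we evaluate \eqref{KL} when the zero locus of the cosection is cut out by a smooth substack of the chart.

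Let $A$ be a smooth DM stack of pure dimension, and $N$ a vector bundle of rank $n\ge1$ on $A$. Let $X$ be the total space of $N$,
and $\xi\in\Gamma(X,N)$ the tautological section. We regard $A$ as the zero section of $X$, with ideal $I_A$.
Let $V$ be another vector bundle on $A$, and let $\tau\in\Gamma(X,V)$ have zero locus $Z$, with ideal $J$. Put $Y=Z\cap A$.
The section $\tau$ gives embeddings $\bC_{Z/X}\subset V|_Z$ and $\bC_{Y/A}\subset V|_Y$.

Given a surjection $\gamma:V|_Z\to N^\vee|_Z$, we define
$$\sigma_\gamma=\langle\xi,\gamma(\,\cdot\,)\rangle:V|_Z\lra\sO_Z,\qquad K=\ker(\gamma|_Y).$$
Because $\gamma$ is surjective, $K$ is a vector bundle and the zero locus of $\sigma_\gamma$ is $Y$.

\begin{prop}\label{blowup}
Suppose that, \'etale locally on $X$, the map $\gamma$ has an extension $\tilde\gamma:V\to N^\vee$ with
\begin{equation}\label{hyp}
\langle\xi,\tilde\gamma(\tau)\rangle\in I_A\cdot J^2.
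\end{equation}
Then $\sigma_\gamma$ kills $\bC_{Z/X}$, the cone $\bC_{Y/A}$ lies in $K$, and
$$0^!_{V,\sigma_\gamma}[\bC_{Z/X}]=(-1)^n\,0^!_K[\bC_{Y/A}]\in A_*Y.$$
\end{prop}

\begin{proof}
A linear form $\lambda$ on $V|_Z$ vanishes on $\bC_{Z/X}$ precisely when $\lambda(\tau)=0$ in $J/J^2$. So \eqref{hyp} gives the first assertion.

Let $\rho:\tilde X\to X$ be the blow-up along $A$, with exceptional divisor $D=\PP(N)$. Put $\tilde Z=\rho^{-1}(Z)$ and
$\tilde\bC=\bC_{\tilde Z/\tilde X}\subset V|_{\tilde Z}$. Pairing with $\xi$ gives a surjection $N^\vee\to I_A\sO_{\tilde X}=\sO(-D)$, and we set
$$G=\ker\bigl(V|_{\tilde Z}\xrightarrow{\ \gamma\ }N^\vee|_{\tilde Z}\lra\sO(-D)|_{\tilde Z}\bigr).$$
Pull \eqref{hyp} back to $\tilde X$ and divide by a local equation $\delta$ of $D$. We obtain
$\langle\xi/\delta,\tilde\gamma(\tau)\rangle\in(J\sO_{\tilde X})^2$, which says that
\begin{equation}\label{inG}
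\tilde\bC\subset G.
\end{equation}
The point is that this includes the components of $\tilde\bC$ lying over $D$.

Write $[\tilde\bC]=\alpha_0+\alpha_1$, where $\alpha_0$ collects those components. Since $\rho$ is an isomorphism away from $D$,
the cycle $\alpha_1$ is the proper transform of the part of $[\bC_{Z/X}]$ not lying over $Y$. By Lemma \ref{cones}(1), the remaining part
is $\rho_*\alpha_0$. The blow-up of $Z$ along $Y$ is a closed substack of $\tilde Z$, on which $D$ and $G$ restrict to the objects so named in
\eqref{KL}. Hence
\begin{equation}\label{step}
0^!_{V,\sigma_\gamma}[\bC_{Z/X}]=\rho_*\bigl(0^!_V\alpha_0-D\cdot0^!_G\alpha_1\bigr)=-\rho_*\bigl(D\cdot0^!_G[\tilde\bC]\bigr),
\end{equation}
where the second equality is \eqref{excess} for $\alpha_0$, with $V/G=\sO(-D)$.

Intersection with $D$ commutes with $0^!_G$. By Lemma \ref{cones}(2) and the flatness of $\rho:\PP(N)\to A$,
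$$D\cdot[\tilde\bC]=[\bC_{\tilde Z\cap D/D}],\qquad \bC_{\tilde Z\cap D/D}=\bC_{Y/A}\times_A\PP(N).$$
By \eqref{inG} the last cone lies in $G$. In other words, for any point $v$ of $\bC_{Y/A}$ with values in a scheme, the linear form $\gamma(v)$
vanishes on the tautological line over $\PP(N)$, and so is zero. This proves $\bC_{Y/A}\subset K$. Applying \eqref{excess} to
$K\subset G$ over $\PP(N|_Y)$, we turn \eqref{step} into
$$0^!_{V,\sigma_\gamma}[\bC_{Z/X}]=-\rho_*\bigl(c_{n-1}(G/K)\cap\rho^*0^!_K[\bC_{Y/A}]\bigr).$$
Finally $G/K=\ker(N^\vee\to\sO(1))$. On a fiber $\PP^{n-1}$ its total Chern class is $c(\sO(1))^{-1}$, so $c_{n-1}(G/K)$ has degree
$(-1)^{n-1}$ there. The formula follows.
\end{proof}

\section{Stable maps with $p$-fields}\label{moduli}

It remains to put the moduli spaces of Theorem \ref{main} in the form just treated. We abbreviate
$$\cM=\bcM_g(\PP^4,d),\qquad\cP=\bcM_g(\PP^4,d)^p,\qquad\cQ=\bcM_g(Q,d),$$
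so that $\cQ\subset\cP$ is defined by $w(u)=0$ and $p=0$.

\subsection{The obstruction theories and the cosection}
Let $\fM$ be the stack of prestable curves of genus $g$, and $\fD$ the stack of such curves with a line bundle $L$ of degree $d$.
Both are smooth, and $\fD\to\fM$ is smooth with tangent complex $R\pi_*\sO[1]$. The two cycles in Theorem \ref{main} are defined, in \cite{CL} and
\cite{Be} respectively, by the perfect obstruction theories
$$\TT_{\cP/\fD}\lra\EE_\cP=R\pi_*\bigl(L^{\oplus5}\oplus(L^{-5}\otimes\omega)\bigr),\qquad
\TT_{\cQ/\fM}\lra\EE_\cQ=R\pi_*f^*T_Q.$$
These are adjoint to the differentials of the universal section $(u,p)$ and of the universal map $f$.

The stack $\cM$ is a quotient of a quasi-projective scheme by a linearized action of a reductive group \cite[Appendix A]{GP}.
So it has the resolution property, as do $\cP$ and $\cQ$, which are affine over it.
For a vector bundle $\sE$ on a family of nodal curves $C_S\to S$, the sheaf $R^1\pi_*\sE$ commutes with base change, and Serre duality gives
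\begin{equation}\label{serre}
\Hom(R^1\pi_*\sE,\sO_S)=H^0(C_S,\sE^\vee\otimes\omega).
\end{equation}

The next lemma is what makes $[\cP]^\vir_\sigma$ well defined. We include the argument, which follows \cite[\S3]{CL}, because we need
the scheme structure of the zero locus.

\begin{lemm}\label{zero}
The cosection \eqref{cosection} has zero locus $\cQ$, and it kills the obstruction cone of $\cP$.
\end{lemm}

\begin{proof}
By \eqref{serre}, the pullback of $\sigma$ along a morphism $S\to\cP$ vanishes if and only if $w(u)$ and all the $p\,\partial_iw(u)$ vanish on $C_S$.
Since $Q$ is smooth, the $\partial_iw$ have no common zero on $\PP^4$. So the condition is $w(u)=0$ and $p=0$.

The section $p\,w(u)$ defines a $\fD$-morphism $\epsilon$ from $\cP$ to the total space $\mathbb H$ of the vector bundle $\pi_*\omega$.
The cosection is $H^1$ of the map $\EE_\cP\to R\pi_*\omega$ obtained by differentiating $p\,w(u)$. By the chain rule,
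$\TT_{\cP/\fD}\to\EE_\cP\to R\pi_*\omega$ factors through $\epsilon^*\TT_{\mathbb H/\fD}$, a vector bundle in degree zero.
Hence the linear function $\sigma$ on $h^1/h^0(\TT_{\cP/\fD})$ factors through the classifying stack of this bundle, and is zero.
The intrinsic normal cone lies in $h^1/h^0(\TT_{\cP/\fD})$.
\end{proof}

\subsection{A global chart}
The bundle $\omega\otimes L^3$ is ample on the domain of each stable map. Replace $\fD$ by an open substack of finite type which contains
the image of $\cM$, and over which this bundle is relatively ample. Take $H=(\omega\otimes L^3)^m$ with $m$ so large that, on every fiber,
$H$ is globally generated and the bundles $H$, $L\otimes H$ and $(L\otimes H)^5$ have no $H^1$. Dualizing $\pi^*\pi_*H\to H$ exhibits $L$ as a subbundle of
$$\sB=\pi^*(\pi_*H)^\vee\otimes H\otimes L.$$
Then $L^5$ is a subbundle of $\Sym^5\sB$; let $\sG$ be the quotient.

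The bundles $\sB$ and $\Sym^5\sB$ have no $H^1$ on fibers, and neither do their quotients. Therefore
$$U=\pi_*\sB^{\oplus5},\qquad F=\pi_*(\sB/L)^{\oplus5},\qquad W_0=\pi_*\Sym^5\sB,\qquad W_1=\pi_*\sG$$
are vector bundles on $\fD$, and these direct images commute with base change and with tensoring by sheaves from the base.
With $r:W_0\to W_1$ the natural map, we have
\begin{equation}\label{res}
\begin{gathered}
R\pi_*L^{\oplus5}=[U\to F],\qquad R\pi_*L^5=[W_0\xrightarrow{\,r\,}W_1],\\
R\pi_*(L^{-5}\otimes\omega)=[W_1^\vee\xrightarrow{\,r^\vee}W_0^\vee],
\end{gathered}
\end{equation}
the last by Serre duality.

Over the total space of $U$, the universal curve carries tautological sections $z=(z_1,\ldots,z_5)$ of $\sB$. They define
$$a=(z\bmod L)\in\Gamma(U,F),\qquad s=w(z)\in\Gamma(U,W_0).$$
The zero locus of $a$ parameterizes all triples $(C,L,u)$ over $\fD$, and contains $\cM$ as an open substack. Choose an open $A\subset U$ meeting
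this locus exactly in $\cM$. Being DM is an open condition, so we may take $A$ to be DM. Then $A$ is smooth over $\fD$, and
\begin{equation}\label{eqs}
\cM=(a=0)\subset A,\qquad\cQ=(a=0,\ s=0)\subset A.
\end{equation}
Moreover $\coker r=R^1\pi_*L^5$, so \eqref{serre} identifies $p$-fields with elements $p\in W_1^\vee$ satisfying $r^\vee p=0$:
\begin{equation}\label{eqP}
\cP=(r^\vee p=0)\subset W_1^\vee|_\cM.
\end{equation}

On the universal curve over $\cM$, the map $\mu:(b_i)\mapsto\sum\partial_iw(u)\,b_i$ gives a morphism of exact sequences
\begin{equation}\label{ladder}
\begin{CD}
0@>>>L^{\oplus5}@>>>\sB^{\oplus5}@>>>(\sB/L)^{\oplus5}@>>>0\\
@.@VV{\mu}V@VV{\mu}V@VV{\mu}V\\
0@>>>L^5@>>>\Sym^5\sB@>>>\sG@>>>0.
\end{CD}
\end{equation}
Let $h:F|_\cM\to W_1|_\cM$ be the direct image of the right vertical arrow, and let $I\subset\sO_A$ be the ideal of $\cM$.

\begin{lemm}\label{taylor}
{\rm(1)} The map $(h,-r):F\oplus W_0\to W_1$ is surjective on $\cM$.

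{\rm(2)} Every local extension $\tilde h$ of $h$ to $A$ satisfies $\tilde h(a)-r(s)\in I^2\cdot W_1$.
\end{lemm}

\begin{proof}
(1) At a point of $\cM$, diagram \eqref{ladder} identifies the composite of $h$ and $W_1\to\coker r$ with
$F\twoheadrightarrow H^1(L^{\oplus5})\to H^1(L^5)$. The second arrow is onto, because $C$ is a curve and $\mu:L^{\oplus5}\to L^5$ is
surjective by the smoothness of $Q$.

(2) Locally on the universal curve over $A$, choose a complement to $L$ in $\sB$, and split $z=u+b$ accordingly.
Then $b\equiv0$ modulo $I$, and $u$ restricts to the universal section over $\cM$. Taylor's formula gives
$$w(z)\equiv w(u)+\sum\partial_iw(u)\,b_i\pmod{I^2},$$
and $w(u)$ is a section of $L^5$. So the image of $w(z)$ in $\sG$ lies in $I\sG$, and its class in $I\sG/I^2\sG=\sG\otimes\pi^*(I/I^2)$ is the image under
$\mu$ of the class of $z$ in $(\sB/L)^{\oplus5}\otimes\pi^*(I/I^2)$. This statement does not involve the complement, so it holds on the whole curve.
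Applying $\pi_*$, we find $r(s)=h(a)$ in $W_1\otimes I/I^2$.
\end{proof}

\subsection{Comparing the two cycles}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
We apply Section \ref{taut} to $A$ with
\begin{gather*}
N=W_1^\vee\oplus W_0,\qquad\xi=(p,y),\\
V=F\oplus W_0\oplus W_0^\vee,\qquad\tau=(a,\ s-y,\ -r^\vee p).
\end{gather*}
The equation $s-y=0$ only eliminates $y$. Thus \eqref{eqs} and \eqref{eqP} give $Z\cong\cP$ over $\fD$, and under this isomorphism $Y=Z\cap A$ is $\cQ$.
Since $Z$ lies over $\cM$, we may define
$$\gamma:V|_Z\lra N^\vee|_Z=(W_1\oplus W_0^\vee)|_Z,\qquad\gamma(v_1,v_2,v_3)=\bigl(h(v_1)-r(v_2),\ v_3\bigr).$$
It is surjective by Lemma \ref{taylor}(1). Extend it locally by means of $\tilde h$. Then
$$\langle\xi,\tilde\gamma(\tau)\rangle=\langle p,\ \tilde h(a)-r(s)+r(y)\rangle-\langle r^\vee p,\ y\rangle=\langle p,\ \tilde h(a)-r(s)\rangle.$$
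The components of $p$ lie in $I_A$, and $I\sO_X\subset J$. So Lemma \ref{taylor}(2) gives \eqref{hyp}, and Proposition \ref{blowup} yields
\begin{equation}\label{final}
0^!_{V,\sigma_\gamma}[\bC_{\cP/X}]=(-1)^n\,0^!_K[\bC_{\cQ/A}].
\end{equation}
Here $n=\rank W_0+\rank W_1$ is congruent modulo $2$ to $\chi(L^5)=5d+1-g$.

We identify the two sides by Proposition \ref{indep}. On $\cP$, the resolutions \eqref{res} give
$$[T_{X/\fD}]-[\EE_\cP]=(U+W_1^\vee+W_0)-(U-F)-(W_1^\vee-W_0^\vee)=[V].$$
Both $\sigma_\gamma$ and $\sigma$ have zero locus $\cQ$, the latter by Lemma \ref{zero}. Taking $\fS=\fD$, we conclude that the left side of
\eqref{final} is $[\cP]^\vir_\sigma$.

On $\cQ$ we have $[T_{A/\fM}]=U-[R\pi_*\sO]$. The Euler sequence and the normal sequence of $Q\subset\PP^4$ give
$[\EE_\cQ]=(U-F)-[R\pi_*\sO]-(W_0-W_1)$. Hence
$$[T_{A/\fM}]-[\EE_\cQ]=F+W_0-W_1=[K].$$
Taking $\fS=\fM$ and both cosections zero, we conclude that $0^!_K[\bC_{\cQ/A}]=[\cQ]^\vir$. Thus \eqref{final} is the asserted identity of
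classes. As $\cQ$ is proper, we may take degrees.
\end{proof}

\section{Appendix}

For completeness we prove the two standard properties of normal cones used in Section \ref{taut}; compare \cite[Proposition 4.2 and \S6.4]{Fu}.

\begin{lemm}\label{cones}
Let $X$ be a smooth DM stack and $Z\subset X$ a closed substack.

{\rm(1)} If $\rho:\tilde X\to X$ is proper and birational, with $\tilde X$ smooth, then
$\rho_*[\bC_{\rho^{-1}Z/\tilde X}]=[\bC_{Z/X}]$ as cycles.

{\rm(2)} If $D\subset X$ is a smooth divisor, then $D\cdot[\bC_{Z/X}]=[\bC_{Z\cap D/D}]$ in the Chow group of $\bC_{Z/X}|_{Z\cap D}$.
\end{lemm}

\begin{proof}
We may assume $X$ is integral. Let $J$ be the ideal of $Z$, and put
$$M_X=\Spec_X\bigoplus_{i\in\mathbb Z}J^it^{-i},\qquad J^i=\sO_X\ \text{ for }i\le0.$$
This stack is integral. It equals $X\times\mathbb C^*$ where $t\ne0$, and its divisor $(t=0)$ is $\bC_{Z/X}$.
Define $M_{\tilde X}$ and $M_D$ in the same way from $J\sO_{\tilde X}$ and $J\sO_D$.

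(1) The stack $M_{\tilde X}$ is closed in $M_X\times_X\tilde X$, so $M_{\tilde X}\to M_X$ is proper and birational. It therefore pushes the
divisor of $t$ to the divisor of $t$ \cite[Proposition 1.4]{Fu}.

(2) The closure of $D\times\mathbb C^*$ in $M_X$ is $M_D$. So the pullback of $D$ to $M_X$ is a Cartier divisor with cycle $[M_D]+R$, where $R$ is
supported in $\bC_{Z/X}|_{Z\cap D}$. Intersection of Cartier divisors is commutative \cite[Theorem 2.4]{Fu}, whence
$$D\cdot[\bC_{Z/X}]=(t=0)\cdot([M_D]+R)=[\bC_{Z\cap D/D}]+(t=0)\cdot R.$$
The last term is zero, because the divisor $(t=0)$ is principal and contains the support of $R$.
\end{proof}

\end{document}
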